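\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{On Gromov's conjecture and spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov and Howladar proved Gromov's inequality $\dim_{mc}\Wi M\le n-2$ for closed spin $n$-manifolds of positive scalar curvature, $n>4$, whose fundamental group virtually satisfies the Strong Novikov Conjecture and a stabilization condition in $KO$-homology. Right-angled Artin groups are examples. We give a short proof of their theorem by surgery on a spin bordism, in which no obstruction class has to be computed. The proof needs the stabilization condition in one degree only. It also shows that $ko$-inessential manifolds of dimension $n>4$ are strongly inessential.
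\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{G} proposed to measure the large scale effect of positive scalar curvature (PSC) by the following invariant.

\begin{defn}
The {\em macroscopic dimension} $\dim_{mc}X$ of a metric space $X$ is the least $k$ for which $X$ admits a proper continuous map to a $k$-dimensional simplicial complex with fibers of uniformly bounded diameter.
\end{defn}

{\bf Gromov's Conjecture.} {\it If $M$ is a closed PSC $n$-manifold, then its Riemannian universal covering has $\dim_{mc}\Wi M\le n-2$.}

\medskip

Let $\Gamma=\pi_1(M)$. The manifold $M$ is {\em inessential} if its classifying map $u:M\to B\Gamma$ is homotopic to a map into $B\Gamma^{(n-1)}$, and {\em strongly inessential} if $u$ is homotopic to a map into $B\Gamma^{(n-2)}$. Gromov's inequality holds as soon as some finite cover of $M$ is strongly inessential.

The main theorem of Dranishnikov and Howladar~\cite[Theorem 4.5]{DH} establishes Gromov's Conjecture for spin $n$-manifolds, $n>4$, when $\Gamma$ has a finite index subgroup $\Gamma'$ with two properties. The first is the Strong Novikov Conjecture. The second is the {\em 1-Step Stabilization property}: for all $m$ and for $k=m,m+1$, a class in $KO_k(B\Gamma'^{(m)})$ which vanishes in $B\Gamma'$ vanishes already in $B\Gamma'^{(m+1)}$.

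Their proof descends one skeleton at a time. The case $k=m$ and a homological criterion give inessentiality. The classifying map is then normalized by~\cite[Lemma 3.5]{BD1}, which rests on the Lusternik--Schnirelmann category and the Berstein--Schwarz class. Finally, the second obstruction is followed from a group of coinvariants through stable homotopy and connective K-theory to $KO$-homology, where it vanishes by the case $k=m+1$.

In this paper we reach the $(n-2)$-skeleton in one step. The case $k=m=n$ alone shows that the manifold is spin bordant to one lying over the $(n-2)$-skeleton (Proposition~\ref{compare}). After surgery on the bordism, all the groups which could contain an obstruction are zero (Lemma~\ref{bordism}). This proves the theorem of~\cite{DH} under a weaker hypothesis (Theorem~\ref{main}). Apart from Rosenberg's index theorem, which is the starting point of~\cite{DH} as well, the proof uses only textbook topology.

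The same argument shows that $ko$-inessential manifolds of dimension $n>4$ are strongly inessential (Corollary~\ref{ko}). This was asserted in~\cite[Lemma 4.1]{BD1} and in~\cite[\S 6]{Dr1}. Both proofs have gaps~\cite[Remark 1.2]{Dr2}, and the statement appears in~\cite{DH} as Question 3.3.

The geometric technique is not new. The surgery is that of the bordism theorem for PSC metrics, due to Gromov and Lawson~\cite{GL} and Rosenberg~\cite{R1}; see~\cite{HJ} for the finiteness issue involved. Bolotov and Dranishnikov~\cite{BD2} applied it to macroscopic dimension of totally non-spin manifolds, comparing oriented bordism with homology relative to the $(n-2)$-skeleton. Closest to Lemma~\ref{bordism} is Dranishnikov's treatment of totally non-spin 4-manifolds~\cite[\S 6]{Dr2}, where surgery is followed by Poincar\'e--Lefschetz duality, as it is here. Our contribution is to carry this method over to spin manifolds and to observe that $KO$-homology detects the relevant bordism class.

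For further work on the spin case see~\cite{HR}. A proof of Gromov's Conjecture in general, in a quantitative form for complete manifolds, is announced in the recent preprint~\cite{O}. Neither is used below.

\section{Preliminaries}

Manifolds are smooth, and $M$ is always closed and connected. Classifying maps are taken to be cellular, so that $u(M)\subset B\Gamma^{(n)}$ for $n=\dim M$.

We write $\Omega_*$ for spin bordism. A spin structure on a closed manifold $N$ determines fundamental classes $[N]_{KO}$ and $[N]_{ko}$ in periodic and in connective real K-homology, and the natural map $per:ko_*\to KO_*$ takes the second to the first. The Atiyah--Bott--Shapiro orientation is a natural transformation of homology theories
$$
D:\Omega_*\to KO_*,\qquad D[N,g]=g_*[N]_{KO}.
$$
On a point it is an isomorphism in degrees $0$ and $1$, where the groups are $\Z$ and $\Z_2$ (see~\cite{ABS}, \cite{LM}).

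\begin{prop}\label{compare}
For every CW complex $X$ the homomorphism
$$
D:\Omega_n(X^{(n+1)},X^{(n-2)})\to KO_n(X^{(n+1)},X^{(n-2)})
$$
is injective.
\end{prop}

\begin{proof}
Let $h$ be $\Omega$ or $KO$. The group $h_q(X^{(j)},X^{(j-1)})$ is a direct sum of copies of $h_{q-j}(pt)$, one for each $j$-cell. On this group $D$ is therefore bijective if $q-j\in\{0,1\}$. It is injective if $q-j<0$, since its domain is then zero.

In particular, $D$ is injective on $\Omega_n(X^{(j)},X^{(n-2)})$ for $j=n-1$. We pass to $j=n$, and then to $j=n+1$, by the exact sequence
\begin{multline*}
h_{n+1}(X^{(j)},X^{(j-1)})\to h_n(X^{(j-1)},X^{(n-2)})\\
\to h_n(X^{(j)},X^{(n-2)})\to h_n(X^{(j)},X^{(j-1)}).
\end{multline*}
In both cases $D$ is surjective on the first term and injective on the second and the fourth. By the Four Lemma it is injective on the third.
\end{proof}

\subsection{Scalar curvature and macroscopic dimension}
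A group $\Gamma$ satisfies the {\em Strong Novikov Conjecture} if the assembly map $\alpha:KO_*(B\Gamma)\to KO_*(C^*_r\Gamma)$ to the K-theory of its real reduced $C^*$-algebra is injective. Curvature enters the proof only through the following theorem.

\begin{thm}[Rosenberg~\cite{R2}]\label{Ros}
If $M$ is a spin PSC manifold with classifying map $u:M\to B\Gamma$, then $\alpha(u_*[M]_{KO})=0$.
\end{thm}

We include a proof of the following standard fact.

\begin{prop}\label{mc}
A strongly inessential $n$-manifold $M$ satisfies $\dim_{mc}\Wi M\le n-2$.
\end{prop}

\begin{proof}
Up to homotopy, $u$ factors through a finite connected complex $K$ of dimension $\le n-2$, which may be taken simplicial~\cite[Theorem 2C.5]{Ha}. The map $M\to K$ is injective on $\pi_1$. Hence $\Gamma$ acts properly on $\Wi K$, and there is an equivariant lift $f:\Wi M\to\Wi K$. Let $C\subset\Wi M$ be a compact set whose translates cover $\Wi M$. A compact subset of $\Wi K$ meets $\gamma f(C)$ for only finitely many $\gamma\in\Gamma$, so $f$ is proper. Every fiber of $f$ lies in a translate of the compact set $f^{-1}(f(C))$, so the fibers have uniformly bounded diameter.
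\end{proof}

\section{Deformation to the $(n-2)$-skeleton}

\begin{lemma}\label{bordism}
Let $M$ be a spin $n$-manifold, $n>4$, with classifying map $u:M\to B\Gamma$. Suppose that $[M,u]$ lies in the image of $\Omega_n(B\Gamma^{(n-2)})\to\Omega_n(B\Gamma)$. Then $M$ is strongly inessential.
\end{lemma}

\begin{proof}
By assumption there are a compact spin $(n+1)$-manifold $W$ with $\partial W=M\sqcup N$ and a map $F:W\to B\Gamma$ such that
$$
F|_M=u\qquad\text{and}\qquad F(N)\subset B\Gamma^{(n-2)}.
$$
Here $N$ may be empty or disconnected. We keep only the component of $W$ that contains $M$.

First we make the pair $(W,M)$ 2-connected by surgeries on $k$-spheres, $k=1,2$, in the interior of $W$. Since $\dim W\ge 6$, any finite collection of such spheres can be embedded disjointly. Up to homotopy, the trace of a surgery is obtained from the old manifold by attaching a $(k+1)$-cell along the sphere, and from the new manifold by attaching a cell of dimension $n+1-k\ge 4$. So the surgery has the same effect on $\pi_1$ and $\pi_2$ as attaching the $(k+1)$-cell. If $F$ is null-homotopic on the sphere, then $F$ extends over the trace. We thus get a map on the new manifold which is unchanged on the boundary, and we keep the notation $(W,F)$.

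{\em Circles.} The homomorphism $F_*:\pi_1(W)\to\Gamma$ is a surjection of finitely presented groups, so its kernel is normally generated by finitely many circles. Their normal bundles are trivial, since $W$ is orientable. We do surgery on each circle, with that one of its two normal framings for which the spin structure extends over the trace. Now $W$ is still spin and $\pi_1(M)=\pi_1(W)=\Gamma$.

{\em 2-spheres.} By the Hurewicz theorem, the cokernel of $\pi_2(M)\to\pi_2(W)$ is $H_2(\Wi W,\Wi M)$. This $\Z\Gamma$-module is finitely generated. Indeed, the cellular chain complex $C_*$ of $(\Wi W,\Wi M)$ consists of finitely generated free modules and has $H_0=H_1=0$. Hence the sequence
$$
0\to\Ker\partial_2\to C_2\to C_1\to C_0\to 0
$$
is exact and splits, and $\Ker\partial_2$ is finitely generated. Choose finitely many 2-spheres in $W$ which generate the cokernel. Their normal bundles have rank $n-1\ge3$ and $w_2=0$, since $W$ is spin, so they are trivial. The map $F$ is null-homotopic on these spheres because $\pi_2(B\Gamma)=0$. After surgery on them the fundamental group is unchanged and $\pi_2(M)\to\pi_2(W)$ is onto. Thus $(W,M)$ is 2-connected, and $W$ is still orientable.

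Now we deform $F$ into $B\Gamma^{(n-2)}$ relative to $N$. The homotopy fiber $\Phi$ of the inclusion $B\Gamma^{(n-2)}\to B\Gamma$ is $(n-3)$-connected, in particular simply connected. The obstructions to the deformation lie in the cohomology groups with local coefficients $H^i(W,N;\pi_{i-1}(\Phi))$; see~\cite[Chapter VI]{Wh}. By Poincar\'e--Lefschetz duality~\cite[Chapter 2]{Wa},
$$
H^i(W,N;\pi_{i-1}(\Phi))\cong H_{n+1-i}(W,M;\pi_{i-1}(\Phi)).
$$
For $i\le n-2$ the coefficients are zero. For $i\ge n-1$ the right-hand side is zero, because $n+1-i\le2$ and $(W,M)$ is 2-connected. So the deformation exists, and its restriction to $M$ deforms $u$ into $B\Gamma^{(n-2)}$.
\end{proof}

\begin{prop}\label{criterion}
Let $M$ be a spin $n$-manifold, $n>4$, with classifying map $u$. Suppose that $u_*[M]_{KO}=0$ in $KO_n(B\Gamma^{(n+1)})$. Then $M$ is strongly inessential.
\end{prop}

\begin{proof}
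The class $[M,u]\in\Omega_n(B\Gamma^{(n+1)})$ satisfies $D[M,u]=0$. By Proposition~\ref{compare}, its image in $\Omega_n(B\Gamma^{(n+1)},B\Gamma^{(n-2)})$ is zero. Hence it comes from $\Omega_n(B\Gamma^{(n-2)})$, and Lemma~\ref{bordism} applies.
\end{proof}

A spin $n$-manifold is {\em $ko$-inessential} if $u_*[M]_{ko}=0$ in $ko_n(B\Gamma)$. The following corollary is not needed for the main theorem. It answers~\cite[Question 3.3]{DH} for $n>4$.

\begin{cor}\label{ko}
Every $ko$-inessential $n$-manifold, $n>4$, is strongly inessential.
\end{cor}

\begin{proof}
Since $ko$ is connective, $ko_{n+1}(B\Gamma,B\Gamma^{(n+1)})=0$. Hence $u_*[M]_{ko}$ vanishes already in $ko_n(B\Gamma^{(n+1)})$. Apply $per$ and Proposition~\ref{criterion}.
\end{proof}

\section{The Stabilization Condition}

For a CW complex $X$ and integers $m,k$ consider the condition
$$
\Ker\bigl(KO_k(X^{(m)})\to KO_k(X)\bigr)=\Ker\bigl(KO_k(X^{(m)})\to KO_k(X^{(m+1)})\bigr),
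$$
which we denote by $S(m,k)$. In~\cite[Theorem 4.5]{DH} it is assumed for all $m$ and for $k\in\{m,m+1\}$. That theorem is therefore contained in the following one.

\begin{thm}\label{main}
Let $M$ be a closed spin PSC $n$-manifold, $n>4$. Suppose that $\pi_1(M)$ has a finite index subgroup $\Gamma'$ which satisfies the Strong Novikov Conjecture and has a classifying complex $B\Gamma'$ with the property $S(n,n)$. Then the cover $M'$ of $M$ corresponding to $\Gamma'$ is strongly inessential, and
$$
\dim_{mc}\Wi M\le n-2.
$$
\end{thm}

\begin{proof}
The manifold $M'$ is closed and spin, and the lifted metric has PSC. Let $u:M'\to B\Gamma'^{(n)}\subset B\Gamma'$ be its classifying map. By Theorem~\ref{Ros} and the injectivity of $\alpha$, the class $u_*[M']_{KO}\in KO_n(B\Gamma'^{(n)})$ vanishes in $KO_n(B\Gamma')$. By $S(n,n)$ it vanishes in $KO_n(B\Gamma'^{(n+1)})$. By Proposition~\ref{criterion}, $M'$ is strongly inessential. The inequality is Proposition~\ref{mc} applied to $M'$, whose Riemannian universal covering is $\Wi M$.
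\end{proof}

\begin{remark}
The conclusion also holds if $S(n,n)$ is replaced by the injectivity of $per:ko_n(B\Gamma')\to KO_n(B\Gamma')$. In that case Theorem~\ref{Ros} shows that $M'$ is $ko$-inessential, and Corollary~\ref{ko} applies. This proves the main theorem of~\cite{BD1} for $n>4$.
\end{remark}

\section{Applications to right-angled Artin groups}

For the principal examples of~\cite{DH} the stabilization condition can be read off from the cells.

\begin{prop}\label{cells}
Let $X$ be a finite CW complex in which the closure of every cell is a subcomplex homeomorphic to a closed spin manifold. Then $KO_*(X^{(m)})\to KO_*(X)$ is injective for all $m$. In particular, $X$ satisfies $S(m,k)$ for all $m$ and $k$.
\end{prop}

\begin{proof}
The $KO_*(pt)$-module $KO_*(X^{(j)},X^{(j-1)})$ is a direct sum of free modules of rank one, indexed by the $j$-cells. The summand of a cell $e$ is generated by the image of the fundamental class $[\bar e]_{KO}$. Hence $KO_*(X^{(j)})\to KO_*(X^{(j)},X^{(j-1)})$ is onto. By exactness, $KO_*(X^{(j-1)})\to KO_*(X^{(j)})$ is injective for every $j$.
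\end{proof}

\begin{cor}[\cite{DH}]
Let $M$ be a closed spin PSC $n$-manifold, $n>4$. Suppose that $\pi_1(M)$ is a right-angled Artin group or a finite product of fundamental groups of closed orientable surfaces. Then $M$ is strongly inessential and $\dim_{mc}\Wi M\le n-2$.
\end{cor}

\begin{proof}
A right-angled Artin group is classified by its Salvetti complex, a nonpositively curved cube complex in which the closure of each cell is a torus~\cite{Ch}. A product of surface groups is classified by a product of orientable surfaces of positive genus. In the standard cell structure, the closure of each cell is a product of points, circles and orientable surfaces. Proposition~\ref{cells} gives $S(n,n)$ in both cases.

These groups are torsion free. They have the Haagerup property, since they act properly on CAT(0) cube complexes or on products of Euclidean and hyperbolic planes~\cite{CCJJV}. Groups with this property satisfy the Baum--Connes conjecture~\cite{HK}, and the complex form of that conjecture implies the real form~\cite{BK}. Thus $\alpha$ is an isomorphism, and Theorem~\ref{main} applies with $\Gamma'=\pi_1(M)$.
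\end{proof}

\end{document}
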